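\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\ubox}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\lbox}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\nbox}{\dim_{\mathrm{B}}}
\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\hl}{\hat\lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The size of $\alpha\beta$-sequences]{Uniform approximation and the size of $\alpha\beta$-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
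\subjclass[2020]{11J13; 11J71; 28A80; 37E10}
\keywords{$\alpha\beta$-sets, multi-rotations, uniform exponents, singular vectors}

\begin{abstract}
We ask how small the closure of a sequence satisfying
\[x_{t+1}-x_t\in\{\alpha,\beta\}\pmod 1\]
can be, where $1,\alpha,\beta$ are rationally independent and given in advance. For almost every pair, and for every algebraic pair, the least Hausdorff dimension and the least box dimension are both $1/2$. For every pair, the closure can have Lebesgue measure zero, and its lower box dimension can be made at most the uniform exponent $\hl$ of simultaneous approximation to $(\alpha,\beta)$. Among sequences with regular and typical step frequencies, $\hl$ is the exact minimum, and we determine the least covering number at every scale up to logarithmic factors. It follows that Yu's conjecture that the box dimension is always $1$ fails for all pairs outside a set of Hausdorff dimension zero. We also give explicit pairs for which it is true, even for the Hausdorff dimension.
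\end{abstract}

\maketitle

\section{Introduction and background}

In this paper, we use the geometry of numbers to find the thinnest orbits of a given family of rotations. Let $1,\alpha,\beta$ be linearly independent over $\mathbb{Q}$. Start at $0\in\T=\R/\Z$ and add either $\alpha$ or $\beta$ at each step. The result is called an $\alpha\beta$-sequence. If we always add $\alpha$, the sequence equidistributes. The same holds almost surely if we toss a coin at each step \cite{CWW}. The problem is to decide how small a set the sequence can be kept in when the steps are chosen with care. Equivalently, one asks how small an \emph{$\alpha\beta$-set} can be, that is, a non-empty closed set $E\subset (E-\alpha)\cup(E-\beta)$. In his work on the arithmetical independence of $p(n)$ and $2^nd$, Yu proposed the following answer, see \cite[Conjecture 1.5]{Y18} and also \cite{Y19}.

\begin{conj}\label{conj}
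If $1,\alpha,\beta$ are linearly independent over $\mathbb{Q}$, then every $\alpha\beta$-sequence has box dimension $1$.
\end{conj}

Hochman \cite{H} showed that this is false for a specially constructed pair. We show that it is false for almost every pair and for every algebraic pair, and we find the correct value.

\begin{thm}\label{pairs}
The following holds for Lebesgue almost every $(\alpha,\beta)\in\R^2$, and for all real algebraic $\alpha,\beta$ with $1,\alpha,\beta$ linearly independent over $\mathbb{Q}$. Every $\alpha\beta$-set has Hausdorff dimension at least $1/2$, and some $\alpha\beta$-set has Hausdorff and box dimension equal to $1/2$.
\end{thm}

Our main result, Theorem \ref{main}, needs no hypothesis on the pair beyond independence. We first recall what is known. Engelking \cite{E} asked whether an $\alpha\beta$-set can be nowhere dense. Katznelson \cite{K} showed that it can, for every pair, and that for certain special pairs it can have Hausdorff dimension zero. Thin $\alpha\beta$-sets for special pairs also occur as attractors of interval translation maps \cite{BK,BT}. Feng and Xiong \cite{FX} proved that the lower box dimension is always at least $1/2$, and applied this to affine embeddings of Cantor sets. For $k$ rotations they obtained $1/(k+1)$, which Yu \cite{Y19} raised to $1/k$ for algebraic rotation numbers.\footnote{The introduction of \cite{H} attributes to \cite{Y19} the statement that the box dimension is $1$ for algebraic pairs. By Theorem \ref{pairs} that statement is false. We take the attribution to be a slip. A footnote in \cite{H} gives the algebraic bound as $1/k$, and the later paper \cite{B} presents its own pairs as the first with full upper box dimension.} Baker \cite{B} proved that the upper box dimension is $1$ when exactly one of $\alpha,\beta$ is a Liouville number. Hochman's example has box dimension $1/2$, and he suggested that $1/k$ is sharp for $k$ rotations. In that example, and in Katznelson's example of dimension zero, the numbers $\alpha,\beta$ are constructed together with the sequence.

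We work with $k\geq2$ rotations. Call $\ba=(\alpha_1,\dots,\alpha_k)\in\R^k$ \emph{independent} if $1,\alpha_1,\dots,\alpha_k$ are linearly independent over $\mathbb{Q}$. An infinite word $\omega$ in the letters $1,\dots,k$ defines a sequence and its closure,
\[
x_0=0,\qquad x_t=x_{t-1}+\alpha_{\omega_t} \bmod 1,\qquad K_\omega=\overline{\{x_t:t\geq 0\}}.
\]
For $k=2$, each $K_\omega$ is an $\alpha\beta$-set, and each $\alpha\beta$-set contains a translate of some $K_\omega$. The size of $K_\omega$ turns out to be governed by
\[
\psi(Q)=\min_{1\leq q\leq Q}\max_i\|q\alpha_i\|,\qquad \Psi(X)=\sup_{1\leq Q\leq X}Q\psi(Q),\qquad \hl=\liminf_{Q\to\infty}\frac{-\log\psi(Q)}{\log Q}.
\]
The number $\hl\in[1/k,1]$ is the classical uniform exponent of simultaneous approximation. See Section \ref{NOT} for the remaining notation.

\begin{defn}
Let $\Delta$ be the simplex of vectors $f\in(0,1)^k$ with $f_1+\dots+f_k=1$. A word $\omega$ is \emph{$f$-regular} if, in every block of $\ell\geq2$ consecutive letters, each letter $i$ occurs $f_i\ell+O(\ell/(\log\ell)^2)$ times, uniformly over the blocks.
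\end{defn}

\begin{thm}\label{main}
Let $\ba\in\R^k$ be independent.
\begin{enumerate}
\item For every $f\in\Delta$ there is an $f$-regular word $\omega$ such that, for all small $r$,
\[
N(K_\omega,r)\leq C\,\frac{(\log (1/r))^{k+6}}{r\,\Psi(1/r)}.
\]
In particular $\lbox K_\omega\leq\hl$.
\item For almost every $f\in\Delta$, every $f$-regular word $\omega$ satisfies $\Haus K_\omega\geq\hl$ and, for all small $r$,
\[
N(K_\omega,r)\geq c\,\frac{(\log(1/r))^{-3}}{r\,\Psi(1/r)}.
\]
\end{enumerate}
\end{thm}

Thus, for every independent $\ba$ and almost every $f$, the least Hausdorff dimension and the least lower box dimension over $f$-regular words both equal $\hl$. The least upper box dimension is $1-\liminf_{X\to\infty}\log\Psi(X)/\log X$. One word attains all three.

\begin{cor}\label{cor}
Among independent pairs, the bound $1/2$ of Feng and Xiong is attained for every pair outside a set of Hausdorff dimension at most $4/3$. The conclusion of Conjecture \ref{conj} is false for every pair outside a set of Hausdorff dimension $0$.
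\end{cor}

The last exceptional set is not empty. To see this we need a lower bound that holds for all words. For $k=2$, define $\psi^+$ and $\hl^+$ in the same way as $\psi$ and $\hl$, but allow only approximations whose two errors have the same sign:
\[
\psi^+(Q)=\min\{|e|:\ e\in q\ba+\Z^2,\ 1\leq q\leq Q,\ e^{(1)}e^{(2)}\geq0\}.
\]

\begin{thm}\label{true}
For every independent pair, every $\alpha\beta$-set has Hausdorff dimension at least $\hl^+$. Moreover, let $a_j$ be integers with $a_1\geq2$, $a_{j+1}\geq2a_j$ and $a_{j+1}/a_j\to\sigma\in[2,\infty]$. Then the pair
\begin{equation}\label{lac}
\alpha=\sum_{j\text{ odd}}2^{-a_j},\qquad \beta=\sum_{j\text{ even}}2^{-a_j}
\end{equation}
is independent, and for it
\[
\min_\omega\Haus K_\omega=\min_\omega\lbox K_\omega=1-1/\sigma.
\]
\end{thm}

So the least lower box dimension takes precisely the values in $[1/2,1]$ as the pair varies. For
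\[
\alpha=2^{-2!}+2^{-4!}+2^{-6!}+\cdots,\qquad \beta=2^{-3!}+2^{-5!}+2^{-7!}+\cdots,
\]
every $\alpha\beta$-set has Hausdorff dimension $1$. We know of no earlier pair for which the conclusion of Conjecture \ref{conj} was shown to hold. Even for this pair there is an $\alpha\beta$-set of measure zero. The next result strengthens Katznelson's theorem on nowhere dense sets as far as is possible in terms of Hausdorff measures.

\begin{thm}\label{null}
For every independent $\ba\in\R^k$ there is a word $\omega$ such that $K_\omega$ has Lebesgue measure zero. On the other hand, for every gauge function $g$ with $g(r)/r\to\infty$ as $r\to0$, there is an independent pair such that $\mathcal{H}^g(E)=\infty$ for every $\alpha\beta$-set $E$.
\end{thm}

Our construction also works for translations of $\T^d$, with $\alpha_i\in\R^d$ and the same definition of $K_\omega$. The following result contains Theorem \ref{pairs} and confirms Hochman's suggestion.

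\begin{thm}\label{tori}
Let $k\geq2$ and $d\geq1$. For almost every $\ba\in(\R^d)^k$, every word has $\Haus K_\omega\geq d/k$, and some word has $\Haus K_\omega=\nbox K_\omega=d/k$. For $d=1$ this also holds for every independent tuple of algebraic numbers.
\end{thm}

As in \cite{K,H}, we build our words by concatenating almost closed loops, level by level. Since we cannot perturb $\ba$, the loops have to come from the lattice attached to $\ba$. The main point is that a very small stock of loops at one level is enough to make every loop needed at the next. For the lower bounds we start from an idea of \cite{FX}, which is to multiply the sequence by the denominator of a simultaneous approximation. We compare two such denominators, and this gives a bound on the frequency of visits to an interval.

\section{Definitions and notations}\label{NOT}

\subsection{Conventions} Logarithms are to base $2$. For a vector, $|\cdot|$ is the supremum norm and $\|\cdot\|$ is the distance to the nearest integer vector. Constants $c,C>0$ may change from line to line. They may depend on $k,d,\ba,f$ and the word under discussion, but never on a scale or a level.

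\subsection{Dimensions} We write $N(F,r)$ for the least number of closed cubes of side $r$ that cover $F\subset\T^d$. The lower and upper box dimensions $\lbox F$ and $\ubox F$ are the lower and upper limits of $\log N(F,r)/\log(1/r)$ as $r\to0$. A gauge function is a continuous non-decreasing $g$ with $g(0)=0$, and $\mathcal{H}^g$ is the corresponding Hausdorff measure. We use the inequality $\Haus F\leq\lbox F$ and the mass distribution principle, see \cite[Chapters 2--4]{F}.

\subsection{Words} A \emph{factor} of a word is a block of consecutive letters. For a finite word $w$, let $|w|$ be its length and let $n(w)\in\Z^k$ count the occurrences of each letter. For $n\in\Z^k$ put $n\cdot\ba=\sum n_i\alpha_i$, and write $x(w)=n(w)\cdot\ba \bmod 1$. The difference of two terms of the sequence is $x(w)$, where $w$ is the factor between them.

\subsection{Lattices}\label{LAT} Let $\Lambda$ be a lattice in $\R^D$, and fix a norm. We use two classical facts, see \cite[Chapters V and VIII]{C}. Mahler's duality theorem says that the last successive minimum of $\Lambda$, multiplied by the first minimum of the dual lattice in the dual norm, is at most $D!$. Also, $\Lambda$ has a basis whose vectors have norm at most $D$ times the last minimum.

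\subsection{Best approximations}\label{BEST} Let $\ba\in\R^k$ be independent. A \emph{chain} is a sequence $(q_j,e_j)_{j\geq1}$ in which the $q_j$ are strictly increasing positive integers, $e_j\in q_j\ba+\Z^k$, and $\psi_j=|e_j|$ decreases strictly to $0$. For a chain we put
\[
\psi_*(Q)=\psi_j\quad(q_j\leq Q<q_{j+1}),\qquad \Psi_*(X)=\sup_{q_1\leq Q\leq X}Q\psi_*(Q).
\]
The \emph{best approximations} form the chain with $q_1=1$ and $\psi_*=\psi$. The following facts are classical; the last one goes back to Jarn\'{\i}k, see \cite{M}. We include the short proofs.

\begin{lma}\label{best}
The best approximations satisfy
\begin{enumerate}
\item $q_{j+1}\psi_j\geq1/2$;
\item $j\leq C\log(1/\psi_{j-1})\leq C\log(2q_j)$ for $j\geq2$;
\item $\Psi(X)\to\infty$ as $X\to\infty$.
\end{enumerate}
\end{lma}

\begin{proof}
Write $e_j=q_j\ba-p_j$. The integer vector
\[
v_j=q_{j+1}e_j-q_je_{j+1}=q_jp_{j+1}-q_{j+1}p_j
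\]
is non-zero because $q_{j+1}\psi_j>q_j\psi_{j+1}$. So $1\leq|v_j|\leq2q_{j+1}\psi_j$, which is (1).

Divide $[-\psi_j,\psi_j]^k$ into $4^k$ equal cubes. Two vectors $e_a,e_b$ with $j\leq a<b\leq j+4^k$ lie in the same cube. As $q_b-q_a<q_b$, we get $\psi_{b-1}\leq|e_b-e_a|\leq\psi_j/2$. Hence $\psi_{j+4^k}\leq\psi_j/2$. Together with $\psi_1\leq1/2$ and (1), this gives (2).

Deleting coordinates can only decrease $\psi$, so for (3) we may take $k=2$. If $\Psi$ is bounded, then so is $v_j$, and $v_j=v\neq0$ for infinitely many $j$. The number $\det(v_j,p_j/q_j)=\det(p_{j+1},p_j)$ is an integer. Letting $j\to\infty$ gives $\det(v,\ba)\in\Z$, which contradicts independence.
\end{proof}

\section{A counting argument}

We begin with the simplest lower bound, which explains where the exponent $1/2$ comes from. Say that a set $I$ is \emph{visited with density at most $\phi$} if $\{t:x_t\in I\}$ has upper density at most $\phi$.

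\begin{lma}\label{mass}
Suppose that, for all small $r$, every open cube of side $r$ in $\T^d$ is visited with density at most $\phi(r)$. Then $N(K_\omega,r)\geq2^{-d}/\phi(r)$ for small $r$. If $\phi(r)=O(r^s)$, then $\Haus K_\omega\geq s$. If $\phi(r)=o(g(r))$ for a gauge function $g$, then $\mathcal{H}^g(K_\omega)=\infty$.
\end{lma}

\begin{proof}
Let $\mu$ be a weak limit point of the measures $\frac1T\sum_{t<T}\delta_{x_t}$. It is a probability measure on $K_\omega$, and it gives mass at most $\phi(r)$ to each open cube of side $r$. A set of diameter at most $r$ is covered by $2^d$ such cubes. The first claim follows, and the other two follow from the mass distribution principle.
\end{proof}

\begin{lma}\label{sep}
If $\|n\cdot\ba\|\geq c|n|^{-\tau}$ for all non-zero $n\in\Z^k$, then $\Haus K_\omega\geq1/\tau$ for every word $\omega$.
\end{lma}

\begin{proof}
If $x_t$ and $x_{t+\ell}$ lie in a cube of side $r$, then $c\ell^{-\tau}\leq r$. So Lemma \ref{mass} applies with $\phi(r)=Cr^{1/\tau}$.
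\end{proof}

For a typical pair, then, a sequence needs about $r^{-1/2}$ steps to return within $r$ of its starting point. To attain dimension $1/2$ we must return this quickly, and we must reuse a few such loops forever. This has to be done at all scales at once.

\section{A consequence of Mahler's duality theorem}

In this section $\alpha_1,\dots,\alpha_k\in\R^d$ generate a dense subgroup of $\T^d$. For $h\geq2$ let
\[
R(h)=\min\{|q|:\ q\in\Z^d\setminus\{0\},\ \max_i\|q\cdot\alpha_i\|<1/h\}.
\]
This is finite by the pigeonhole principle. It is non-decreasing in $h$, and it tends to infinity because the subgroup is dense. Our goal is the following result.

\begin{thm}\label{THIN}
For every $f\in\Delta$ there is an $f$-regular word $\omega$ such that
\[
N(K_\omega,1/R(h))\leq Ch(\log h)^{k+6}\qquad\text{for all }h\geq2.
\]
\end{thm}

The proof has two steps. We first find the loops, and then fit them together.

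\subsection{Step One: a small stock of lattice vectors}
Let $D=k+d$ and
\[
\Lambda=\{(n,\ n\cdot\ba-p):\ n\in\Z^k,\ p\in\Z^d\}\subset\R^k\times\R^d.
\]
We write points of $\R^D$ as $z=(n(z),y(z))$. If $z\in\Lambda$ and a word $w$ has $n(w)=n(z)$, then $x(w)=y(z) \bmod 1$. For $h\geq2$ we use the norm
\[
|z|_h=\max\{|n(z)|/h,\ R(h)|y(z)|\}.
\]

\begin{lma}\label{lattice}
There is $B=B(k,d)\geq1$ such that the following holds for every $h\geq2$, with distances measured by $|\cdot|_h$. The lattice $\Lambda$ has a basis of vectors of norm at most $B$. It also has a sublattice $\Lambda'$ whose non-zero vectors have norm at least $1$, and such that every point of $\R^D$ is within $B$ of $\Lambda'$.
\end{lma}

\begin{proof}
The dual lattice consists of the vectors $(u,q)$ with $q\in\Z^d$ and $u_i\in\Z-q\cdot\alpha_i$. The dual norm of $(u,q)$ is at least $\max\{h|u|,|q|/R(h)\}$. For a non-zero dual vector this is at least $1$. Indeed, this is clear if $q=0$ or $|q|\geq R(h)$, and otherwise $|u|\geq1/h$ by the definition of $R(h)$. By Section \ref{LAT}, $\Lambda$ has a basis of vectors of norm at most $D\cdot D!$. Hence every point is within $B_1=D^2\cdot D!$ of $\Lambda$.

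Rescale the axes so that $|\cdot|_h$ becomes the supremum norm. Choose $v_i\in\Lambda$ within $B_1$ of $2DB_1$ times the $i$-th unit vector. For all $m\in\R^D$,
\[
\Big|\sum_i m_iv_i\Big|_h\geq 2DB_1|m|-DB_1|m|\geq|m|.
\]
So the $v_i$ generate a lattice $\Lambda'$ with no non-zero vector of norm less than $1$. Every point is within $\sum|v_i|_h\leq D(2D+1)B_1$ of $\Lambda'$. We take this last number as $B$.
\end{proof}

A ball of bounded radius contains few points of $\Lambda'$, but it may contain very many points of $\Lambda$. We need a cheap way of moving between the cosets of $\Lambda'$.

\begin{defn}
Let $s\geq1$ be an integer. An \emph{$s$-generator} for $h$ is a set $G\subset\Lambda$ that contains $0$, consists of vectors with $|g|_h\leq B$, and has the following property. Every $v\in\Lambda$ with $|v|_h\leq B$ can be written as $g_1+\dots+g_s$ with $g_i\in G$ and $|g_1+\dots+g_i|_h\leq(D+1)B$ for all $i$.
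\end{defn}

\begin{lma}\label{gen}
For every $h\geq2$ there are
\begin{enumerate}
\item an $s$-generator with $s\leq C\log h$ and $\#G\leq C\log h$;
\item an $s$-generator with $\#G\leq2D+1$, for some finite $s$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Every non-zero vector of $\Lambda$ has norm at least $1/h$. Let $s$ be least with $2^{-s}B<1/h$. For $0\leq i<s$, let $G_i$ be a maximal subset of $\{v\in\Lambda:|v|_h\leq2^{-i}B\}$ whose points are more than $2^{-i-1}B$ apart. Then $\#G_i\leq5^D$. A lattice vector of norm at most $2^{-i}B$ is within $2^{-i-1}B$ of an element of $G_i$. Starting from $v$ and subtracting such elements for $i=0,\dots,s-1$, we reach $0$. The partial sums have norm at most $2B$. So $G=\{0\}\cup\bigcup G_i$ works.

(2) Take $G=\{0,\pm b_1,\dots,\pm b_D\}$, where $(b_i)$ is the basis from Lemma \ref{lattice}. Given $v=\sum m_ib_i$, follow the points $\sum\lfloor tm_i\rfloor b_i$ for $0\leq t\leq1$, changing one coefficient at a time. This walk from $0$ to $v$ has steps in $G$ and stays within $DB$ of the segment $[0,v]$. There are finitely many $v$ to consider, so after padding with zeros one value of $s$ serves for all.
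\end{proof}

\subsection{Step Two: loops made of shorter loops}

\begin{prop}\label{nest}
Let $f\in\Delta$. For $j\geq1$ let $h_j\geq2$, let $R_j=R(h_j)$, let $G_j$ be an $s_j$-generator for $h_j$, and let $\ell_j$ be a positive integer. Put
\[
\epsilon_j=3B\sum_{i\geq j}h_i/\ell_i.
\]
Suppose that $\epsilon_1\leq\frac12\min_if_i$, that $R_{j+1}\geq2R_j$, and that $\ell_{j+1}/\ell_j$ is an integer which is at least $\max\{2,s_j\}$. Then there is a word $\omega$ such that, for all $j$,
\begin{equation}\label{cover}
N(K_\omega,1/R_j)\leq C\,\#G_j\,(\epsilon_j\ell_j/h_j)^k\,\ell_j,
\end{equation}
and every factor $w$ of $\omega$ satisfies
\begin{equation}\label{disc}
\big|n(w)-|w|f\big|\leq C(\epsilon_{j+1}|w|+\ell_j).
\end{equation}
\end{prop}

\begin{proof}
Write $|\cdot|_j$ for $|\cdot|_{h_j}$, and let $\Lambda'_j$ be the sublattice given by Lemma \ref{lattice} for $h_j$. Define
\[
V_j=\{v\in\Lambda_j'+G_j:\ |n(v)-\ell_jf|\leq\epsilon_j\ell_j,\ \ R_j|y(v)|\leq6B\}.
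\]
Note that $\epsilon_j\ell_j/h_j\geq3B$. So $V_j$ is not empty, since it contains a point of $\Lambda'_j$ within $B$ of $(\ell_jf,0)$. Each coset of $\Lambda_j'$ is $1$-separated, and therefore
\begin{equation}\label{count}
\#V_j\leq C\,\#G_j\,(\epsilon_j\ell_j/h_j)^k.
\end{equation}
For $v\in V_j$ the coordinates of $n(v)$ are positive, and their sum lies in $[\ell_j/2,2\ell_j]$.

\smallskip
\emph{Cutting a vector into vectors of the previous level.} Let $z\in V_{j+1}$ and $m=\ell_{j+1}/\ell_j$. For $0\leq i\leq m$ choose $u_i'\in\Lambda_j'$ with $|u_i'-iz/m|_j\leq B$, taking $u_0'=0$. The vector $z-u_m'$ lies in $\Lambda$ and has norm at most $B$. Since $m\geq s_j$, we can write it as $g_1+\dots+g_m$ with $g_i\in G_j$ and with all partial sums of norm at most $(D+1)B$. Put
\[
u_i=u_i'+g_1+\dots+g_i,\qquad v_i=u_i-u_{i-1}.
\]
Then $u_0=0$, $u_m=z$, $v_i\in\Lambda_j'+G_j$, and
\begin{equation}\label{line}
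|u_i-iz/m|_j\leq(D+2)B,\qquad |v_i-z/m|_j\leq3B.
\end{equation}
We have $|n(z)/m-\ell_jf|\leq\epsilon_{j+1}\ell_j$ and $R_j|y(z)|\leq6B$. Hence
\[
|n(v_i)-\ell_jf|\leq\epsilon_{j+1}\ell_j+3Bh_j=\epsilon_j\ell_j,\qquad R_j|y(v_i)|\leq 6B/m+3B\leq6B.
\]
Thus $z=v_1+\dots+v_m$ with every $v_i\in V_j$. By \eqref{line} the partial sums satisfy
\begin{equation}\label{offset}
|y(u_i)|\leq(D+8)B/R_j.
\end{equation}

\smallskip
\emph{The words.} For $v\in V_1$ let $W_1(v)$ be any word with letter counts $n(v)$. For $z\in V_{j+1}$ fix one decomposition as above and put
\[
W_{j+1}(z)=W_j(v_1)W_j(v_2)\cdots W_j(v_m).
\]
We call the $W_j(v)$ words of level $j$. By induction $n(W_j(v))=n(v)$, so their lengths lie in $[\ell_j/2,2\ell_j]$. Choose one word of each level. By compactness, a subsequence converges to an infinite word $\omega$. Every prefix of $\omega$ is then a prefix of words of arbitrarily high level.

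\smallskip
\emph{Proof of \eqref{cover}.} Let $P_j$ be the set of points $x(w)$, where $w$ runs over the prefixes of words of level $j$. Then $\#P_j\leq(2\ell_j+1)\#V_j$. A prefix of a word of level $J+1$ has the form $W_J(v_1)\cdots W_J(v_i)w'$, where $w'$ is a prefix of a word of level $J$. Its endpoint is $y(u_i)+x(w') \bmod 1$. By \eqref{offset} and induction on the level, the endpoint of any prefix of a word of level at least $j$ lies within
\[
(D+8)B\sum_{J\geq j}R_J^{-1}\leq 2(D+8)B/R_j
\]
of $P_j$. The same is therefore true of every point of $K_\omega$. With \eqref{count} this gives \eqref{cover}.

\smallskip
\emph{Proof of \eqref{disc}.} The linear map $\pi(n)=n-(n_1+\dots+n_k)f$ satisfies $\pi(f)=0$ and $|\pi(n)|\leq(k+1)|n|$. We have to bound $\pi(n(w))$. For $z\in V_{j+1}$,
\[
|\pi(n(z))|\leq(k+1)\epsilon_{j+1}\ell_{j+1}\leq 2(k+1)\epsilon_{j+1}|W_{j+1}(z)|.
\]
Next let $w$ be a factor of $W_{j+1}(z)$. It consists of whole words $W_j(v_{a+1}),\dots,W_j(v_b)$, with $b\geq a$, and at most two pieces of length at most $2\ell_j$. By \eqref{line} and $h_j\leq\ell_j$,
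\[
n(w)=\frac{b-a}{m}\,n(z)+O(\ell_j).
\]
As $(b-a)\ell_j\leq2|w|$, this gives \eqref{disc} for such $w$. Finally, any factor of $\omega$ consists of whole words of level $j+1$ and at most two factors of such words. Adding the estimates completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THIN}]
Let $h_1$ be a large power of $2$, and write $a_j=\log h_j$. Let $h_{j+1}$ be the least power of $2$ such that
\[
h_{j+1}\geq a_j^2h_j\qquad\text{and}\qquad R(h_{j+1})\geq2R(h_j).
\]
Let $\ell_j$ be the least power of $2$ with $\ell_j\geq a_j^3h_j$, and take the generators of Lemma \ref{gen}(1). Then $\ell_{j+1}/\ell_j\geq a_j^2/2$ and $s_j\leq Ca_j$. The $a_j$ are distinct integers, so
\[
\epsilon_j\leq3B\sum_{a\geq a_j}a^{-3}\leq Ca_j^{-2}.
\]
Hence Proposition \ref{nest} applies when $h_1$ is large enough. Since $\epsilon_j\ell_j/h_j\leq Ca_j$, it gives
\begin{equation}\label{levels}
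N(K_\omega,1/R_j)\leq Ch_ja_j^{k+4}.
\end{equation}

It is enough to prove the theorem when $h\geq h_1$ is a power of $2$. Let $h_j\leq h<h_{j+1}$. If $R(h)<2R_j$, the bound follows from \eqref{levels} at level $j$. Otherwise, the minimality of $h_{j+1}$ forces $h<a_j^2h_j$. Then $h_{j+1}$ is just the least power of $2$ that is at least $a_j^2h_j$, so $h_{j+1}\leq2h(\log h)^2$. As $R_{j+1}\geq R(h)$, the bound follows from \eqref{levels} at level $j+1$.

It remains to check regularity. Given a large $\ell$, take the largest $j$ with $\ell_j\leq\ell/(\log\ell)^2$. Then $\ell_{j+1}>\ell/(\log\ell)^2$, so $a_{j+1}\geq c\log\ell$ and $\epsilon_{j+1}\leq C/(\log\ell)^2$. By \eqref{disc}, $\omega$ is $f$-regular.
\end{proof}

\section{Returns to a short interval}

In this section $d=1$ and $\ba$ is independent. If $(q,e)$ is an approximation, then $qx_t$ moves by $n(w)\cdot e$ along a factor $w$. When there is little cancellation in $n(w)\cdot e$, this drift forces the visits to a short interval to come in brief bursts. A second approximation shows that the visits inside a burst are far apart.

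\begin{lma}\label{drift}
Let $(q_j,e_j)$ be a chain, and let $j(\ell)$ be the least $j$ with $\ell\psi_j\leq1/4$. Let $1\geq\kappa_1\geq\kappa_2\geq\dots>0$. Suppose that every sufficiently long factor $w$ of $\omega$ satisfies
\begin{equation}\label{trans}
|n(w)\cdot e_j|\geq\kappa_j|w|\psi_j,\qquad\text{where } j=j(|w|).
\end{equation}
Then, for all small $r$, every interval of length $r$ is visited with density at most
\[
32\,\kappa_J^{-2}\,r\,\Psi_*(1/r),
\]
where $J$ is the largest index with $q_J\leq1/(4r)$.
\end{lma}

\begin{proof}
Write $\kappa=\kappa_J$ and $M=\Psi_*(1/r)$. Consider two visits to the interval whose times differ by $\ell$, where $1\leq\ell\leq1/(4\psi_J)$. Let $w$ be the factor between them, $n=n(w)$ and $j=j(\ell)\leq J$. Then $n\cdot\ba\equiv y\pmod 1$ for some real $y$ with $|y|\leq r$. By independence, $\ell$ is as large as we wish once $r$ is small. In particular \eqref{trans} holds and $j\geq2$.

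For $i\in\{j,J\}$ we have $q_iy\equiv n\cdot e_i\pmod 1$. Both sides have absolute value at most $1/4$, so they are equal. Hence
\begin{equation}\label{key}
\kappa\ell\,\frac{\psi_j}{q_j}\leq|y|\leq\min\Big\{r,\ \ell\,\frac{\psi_J}{q_J}\Big\}.
\end{equation}
Since $\psi_j/q_j\geq\psi_J/q_J$, the bound by $r$ gives
\begin{equation}\label{burst}
\ell\leq\frac{rq_J}{\kappa\psi_J}.
\end{equation}
Since $\psi_j\geq\psi_J$, the other bound in \eqref{key} gives $q_j\geq\kappa q_J$. Letting $Q$ increase to $q_j$ in the definition of $\Psi_*$ shows that $q_j\psi_{j-1}\leq M$. By the minimality of $j$,
\begin{equation}\label{gap}
\ell>\frac1{4\psi_{j-1}}\geq\frac{q_j}{4M}\geq\frac{\kappa q_J}{4M}.
\end{equation}

Now take $\lfloor1/(4\psi_J)\rfloor+1$ consecutive times. Any two visits among them satisfy \eqref{burst} and \eqref{gap}, so there are at most $1+4rM/(\kappa^2\psi_J)$ visits. The density is therefore at most $4\psi_J+16rM/\kappa^2$. Finally, $\psi_J=\psi_*(1/(4r))\leq4rM$.
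\end{proof}

We will combine this with the following observation. If $0\leq s\leq 1$ and $\psi_*(Q)\leq Q^{-s}$ for all large $Q$, then
\begin{equation}\label{power}
r\,\Psi_*(1/r)\leq Cr^s.
\end{equation}

\section{On the closures $K_\omega$}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $\omega$ be the word given by Theorem \ref{THIN}. It is enough to show that, for $r\leq1/2$ and $1\leq Q\leq1/r$,
\begin{equation}\label{each}
N(K_\omega,r)\leq C\,\frac{(\log(1/r))^{k+6}}{r\,Q\psi(Q)}.
\end{equation}
This is trivial if $Q\psi(Q)\leq1$. Otherwise put $h=1/\psi(Q)$. Then $2\leq h\leq1/r$ and $R(h)>Q$, so
\[
N(K_\omega,1/Q)\leq Ch(\log(1/r))^{k+6}.
\]
An interval of length $1/Q$ is covered by at most $2/(rQ)$ intervals of length $r$, and \eqref{each} follows. Taking $r=1/Q$ in \eqref{each} gives $\lbox K_\omega\leq\hl$.

(2) We use the chain of best approximations. For $e\neq0$, the affine function $f\mapsto f\cdot e$ has modulus $|e|$ at some vertex of $\Delta$. So either its modulus is at least $|e|/2$ on all of $\Delta$, or its gradient along $\Delta$ has size at least $c|e|$. In both cases the set $\{f\in\Delta:|f\cdot e|<t|e|\}$ has measure at most $Ct$. By the Borel--Cantelli lemma, almost every $f$ satisfies
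\[
|f\cdot e_j|\geq2j^{-3/2}\psi_j\qquad\text{for all large }j.
\]
Fix such an $f$ and an $f$-regular word $\omega$. Let $w$ be a factor of large length $\ell$, and let $j=j(\ell)$. Then $j$ is large and $\psi_{j-1}>1/(4\ell)$, so $j\leq C\log\ell$ by Lemma \ref{best}(2). Therefore
\[
|n(w)\cdot e_j|\geq\ell\psi_j\big(2j^{-3/2}-C(\log\ell)^{-2}\big)\geq j^{-3/2}\ell\psi_j.
\]
This is \eqref{trans} with $\kappa_j=j^{-3/2}$. The index $J$ in Lemma \ref{drift} is at most $C\log(1/r)$, again by Lemma \ref{best}(2). So Lemma \ref{mass} applies with
\[
\phi(r)=C(\log(1/r))^3\,r\,\Psi(1/r).
\]
This gives the bound for $N(K_\omega,r)$. By \eqref{power}, it also gives $\Haus K_\omega\geq s$ for every $s<\hl$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{pairs} and \ref{tori}]
Suppose that for every $\epsilon>0$ there is $c>0$ such that
\[
\|n\cdot\ba\|\geq c|n|^{-k/d-\epsilon},\qquad \max_i\|q\cdot\alpha_i\|\geq c|q|^{-d/k-\epsilon}
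\]
for all non-zero $n\in\Z^k$ and $q\in\Z^d$. This holds for almost every $\ba$ by the Borel--Cantelli lemma. For $d=1$ and independent algebraic $\ba$, it is Schmidt's theorem \cite{S}. The first inequality and Lemma \ref{sep} give $\Haus K_\omega\geq d/k$ for every word. The second shows that the $\alpha_i$ generate a dense subgroup, and that $R(h)\geq1/r$ for $h=c^{-1}r^{-d/k-\epsilon}$. So the word of Theorem \ref{THIN} has $\ubox K_\omega\leq d/k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Theorem 1.5]{FX} and Theorem \ref{main}(1), some word satisfies
\[
1/2\leq\lbox K_\omega\leq\hl.
\]
A pair with $\hl>1/2$ is singular, meaning that $Q^{1/2}\psi(Q)\to0$. Cheung \cite{Ch} proved that the singular pairs form a set of Hausdorff dimension $4/3$. Bugeaud, Cheung and Chevallier \cite{BCC} proved that the independent pairs with $\hl\geq\mu$ form a set of dimension $2(1-\mu)$ when $\sqrt2/2\leq\mu<1$. So those with $\hl=1$ form a set of dimension zero.
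\end{proof}

\begin{proof}[Proof of Theorem \ref{true}]
By Kronecker's theorem $\psi^+(Q)\to0$. So there is a chain with $\psi_*=\psi^+$ in which the two coordinates of each $e_j$ have the same sign. If $\omega$ contains arbitrarily long runs of one letter, then $K_\omega=\T$, as noted in \cite{B}. Otherwise there is $\kappa>0$ such that every long factor $w$ contains each letter at least $\kappa|w|$ times. Then \eqref{trans} holds with $\kappa_j=\kappa$. By Lemma \ref{drift},
\begin{equation}\label{plus}
\text{either $K_\omega=\T$, or Lemma \ref{mass} applies with }\phi(r)=Cr\,\Psi_*(1/r).
\end{equation}
Since $\hl^+\leq\hl\leq1$, it follows from \eqref{power} that $\Haus K_\omega\geq\hl^+$.

Now consider the pair \eqref{lac}. Put $b_j=2^{a_j}$, so that $b_{j+1}\geq b_j^2$. The fractional parts $\xi_j,\eta_j$ of $b_j\alpha,b_j\beta$ are positive and at most $2b_j/b_{j+1}$. If $m\alpha+n\beta\in\Z$ with $m,n\in\Z$, then $m\xi_j+n\eta_j=0$ for all large $j$. But $\xi_j/\eta_j$ tends to $\infty$ along even $j$ and to $0$ along odd $j$. So $m=n=0$, and the pair is independent. We also get
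\begin{equation}\label{psiplus}
\psi^+(Q)\leq2b_j/b_{j+1}\qquad(b_j\leq Q<b_{j+1}),
\end{equation}
and hence $\hl^+\geq1-1/\sigma$.

In view of Theorem \ref{main}(1), it remains to show that $\hl\leq1-1/\sigma$. Fix $j$. One of the numbers $\alpha,\beta$ has the form $p/b_j+\theta$, with $p$ odd and $0<\theta\leq2/b_{j+2}$. The other has the form $p'/b_j+\theta'$, with $p'\in\Z$ and $1/b_{j+1}\leq\theta'\leq2/b_{j+1}$. Let $1\leq q\leq b_{j+1}/4$. If $b_j$ does not divide $q$, then
\[
\|q(p/b_j+\theta)\|\geq\frac1{b_j}-\frac{b_{j+1}}{2b_{j+2}}\geq\frac1{2b_j}\geq\frac{b_j}{2b_{j+1}}.
\]
If $b_j$ divides $q$, then $\|q(p'/b_j+\theta')\|=q\theta'\geq b_j/b_{j+1}$. Thus $\psi(b_{j+1}/4)\geq b_j/(2b_{j+1})$, which gives $\hl\leq1-1/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{null}]
If $h$ is the power of $2$ in $[1/\psi(Q),2/\psi(Q))$, then $R(h)/h\geq Q\psi(Q)/2$. By Lemma \ref{best}(3), the ratio $R(h)/h$ is therefore unbounded along the powers of $2$. We use the generators of Lemma \ref{gen}(2), and choose powers of two $h_j$ inductively so that
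\[
R(h_j)\geq8^jh_j,\qquad h_{j+1}\geq s_jh_j,\qquad R(h_{j+1})\geq2R(h_j).
\]
Fix any $f\in\Delta$, and put $\ell_j=4^{j+j_0}h_j$ with $j_0$ a large integer. Then $\epsilon_j=4B\cdot4^{-j-j_0}$, so Proposition \ref{nest} applies, and $\epsilon_j\ell_j/h_j=4B$. By \eqref{cover}, the Lebesgue measure of $K_\omega$ is at most $C4^jh_j/R_j\leq C2^{-j}$ for every $j$.

For the second statement take the pair \eqref{lac}, with $a_j$ growing so fast that $\sigma=\infty$ and
\[
g(r)\geq jb_jr\qquad\text{for all }r\leq1/b_{j+1}.
\]
Let $b_j\leq1/r<b_{j+1}$ with $j$ large. By \eqref{psiplus}, the chain with $\psi_*=\psi^+$ satisfies
\[
r\,\Psi_*(1/r)\leq2\max\Big\{rb_{j-1},\ \frac{b_j}{b_{j+1}}\Big\}\leq 2\max\Big\{\frac{g(r)}{j-1},\ \frac{g(1/b_{j+1})}{j}\Big\}\leq\frac{2g(r)}{j-1}.
\]
By \eqref{plus}, either $K_\omega=\T$ or Lemma \ref{mass} applies with $\phi(r)=o(g(r))$. In both cases $\mathcal{H}^g(K_\omega)=\infty$.
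\end{proof}

\begin{rem}
The pairs that arise in the embedding problem of \cite{FX} are ratios of logarithms of contraction ratios. If these contraction ratios are algebraic and multiplicatively independent, then Baker's theorem on linear forms in logarithms \cite{AB} gives $\|n\cdot\ba\|\geq c|n|^{-\tau}$ for some finite $\tau$. Jarn\'{\i}k's identity \cite{J} says that $\hl=1-1/\hat w$, where $\hat w\leq\tau$ is the uniform exponent of the linear form $n\cdot\ba$. So $\hl<1$, and Conjecture \ref{conj} fails for all these pairs, for example for $(\log_23,\log_25)$.
\end{rem}

\begin{rem}
For every independent pair we have shown that
\[
\hl^+\leq\inf_\omega\Haus K_\omega\leq\inf_\omega\lbox K_\omega\leq\hl.
\]
We do not have a formula for the two infima over all words that is valid for every pair. Katznelson's example of dimension zero shows that the first infimum can be smaller than $\hl$. So some restriction on the words is needed in Theorem \ref{main}(2).
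\end{rem}

\end{document}
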